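\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\iten}{\mathbin{\widehat{\otimes}_\varepsilon}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\def\epsilon{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title[Property (C) and tightness in tensor products]{Property (C) and countable tightness in tensor products of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a weakly Lindel\"of determined (WLD) Banach space and let $Y$ be any Banach space. We prove that: (i)~$X\pten Y$ has Corson's property~(C) if and only if $Y$ has it and every operator from $X$ to $Y^*$ has separable range; (ii)~$X\iten Y$ has property~(C) if and only if $Y$ has it and one of the two dual balls carries only measures of countable Maharam type. Both statements remain true with ``WLD'' in place of~(C). This extends the characterizations of Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez and Rueda Zoca and answers two of their questions. If $X$ is only assumed to have property~(C), then (i) is false in ZFC, while (ii) holds under PFA and fails under~$\clubsuit$. The positive result rests on a proof, under PFA, that the space of Radon probabilities on a countably tight compact space is countably tight. Finally, under~$\diamondsuit$ we construct a space $C(K)$ with property~(C) whose dual ball is not countably tight, which gives a consistent negative solution to a problem of Pol.
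\end{abstract}

\maketitle

\section{Introduction}

The diagonal tensors $e_\gamma\otimes e_\gamma$ span a copy of $\ell_1(\Gamma)$ in $\ell_2(\Gamma)\pten\ell_2(\Gamma)$. For uncountable~$\Gamma$, this product of Hilbert spaces therefore fails even Corson's property~(C), the convex version of the Lindel\"of property. Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez and Rueda Zoca showed that, among weakly Lindel\"of determined (WLD) spaces, operators with large range are the only obstruction \cite[Theorems~4.2 and~7.3]{AMRR}:

\begin{theo}\label{theo:old}
Let $X$ and $Y$ be WLD. Then $X\pten Y$ (resp., $X\iten Y$) is WLD exactly when all operators (resp., all integral operators) from $X$ to~$Y^*$ and from $Y$ to~$X^*$ have separable range.
\end{theo}

A compact space is in the \emph{class MS} if all its Radon measures have countable Maharam type. It is proved in~\cite{AMRR} that the condition on integral operators holds if $B_{X^*}$ or $B_{Y^*}$ is in~MS, and Question~(d) of that paper asks for the converse. Question~(a) asks whether $X\pten Y$ inherits property~(C) from its factors when the operators above are compact, or just have separable range, in particular when one factor is reflexive.

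Less was known about property~(C) than about WLD spaces. It passes from $Y$ to $X\pten Y$ for separable~$X$ \cite[Proposition~3.1]{AMRR}, and to $C(K)\iten Y$ for Eberlein compact~$K$ \cite{Pol80}. Plebanek and Sobota~\cite{PS} proved that $K$ is in~MS if $C(K\times K)$ has property~(C). This was extended in \cite[Corollary~7.7]{AMRR} to injective squares of spaces with a bounded approximation or separable complementation property. Under~$\diamondsuit$, Koszmider and Silber~\cite{KS} found a space $C(K)$ with property~(C) such that $K$ is not in~MS.

Our main result needs only one factor to be WLD.

\begin{theo}\label{theo:main}
Let $X$ be a WLD space and let $Y$ be any Banach space. Let $\mathsf P$ stand for property~(C), for having a countably tight dual ball, or for being WLD.
\begin{enumerate}
\item[(i)] $X\pten Y$ has $\mathsf P$ if and only if $Y$ has $\mathsf P$ and every operator from $X$ to~$Y^*$ has separable range.
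\item[(ii)] $X\iten Y$ has $\mathsf P$ if and only if $Y$ has $\mathsf P$ and $B_{X^*}$ or $B_{Y^*}$ is in~MS.
\end{enumerate}
\end{theo}

This answers Question~(d) and the reflexive case of Question~(a) affirmatively. The next theorem shows what happens when neither factor is WLD, and settles the rest of Question~(a).

\begin{theo}\label{theo:limits}
Consider the following assertions about all pairs $X,Y$ of Banach spaces with property~(C).
\begin{enumerate}
\item[(A)] If all operators from $X$ to~$Y^*$ and from $Y$ to~$X^*$ have separable range, then $X\pten Y$ has property~(C).
\item[(B)] If all operators from $X$ to~$Y^*$ are compact, then $X\pten Y$ has property~(C).
\item[(D)] $X\iten Y$ has property~(C) if and only if $B_{X^*}$ or $B_{Y^*}$ is in~MS.
\end{enumerate}
Then (A) is false in ZFC. Both (B) and (D) are true under PFA and false under~$\clubsuit$.
\end{theo}

Behind Theorem~\ref{theo:limits} lies a problem of Pol (\cite[Section~5.1]{Pol80} and \cite[Question~A]{Pol82}): does property~(C) imply that the dual ball is countably tight, at least for spaces~$C(K)$? The answer is positive for $C(K)$ under MA$(\omega_1)$ \cite{FPR} and for all Banach spaces under PFA~\cite{MP}. The problem in ZFC is recorded as open in~\cite{KS,MP}.

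Here is how the material is arranged. Section~\ref{section:prelim} contains notation and standard facts.

In Section~\ref{section:l1} we show, for arbitrary $X$ and $Y$, that $X\iten Y$ contains $\ell_1(\omega_1)$ unless one of the dual balls is in~MS (Theorem~\ref{theo:l1}).

In Section~\ref{section:WLD} we prove Theorem~\ref{theo:main} and decide when $C(K\times L)$ has property~(C) (Corollary~\ref{cor:CK}).

In Section~\ref{section:pten} we prove (B) in ZFC when one dual ball is countably tight (Theorem~\ref{theo:compact}). We also give the counterexamples needed for Theorem~\ref{theo:limits} (Theorems~\ref{theo:tree} and~\ref{theo:club}).

In Section~\ref{section:PFA} we show that, under PFA, countable tightness passes from a compact space to its space of Radon probabilities (Theorem~\ref{theo:PFA}). Hence property~(C) is then stable under all injective tensor products.

In Section~\ref{section:Pol} we show that Pol's problem has a negative answer under~$\diamondsuit$ even for spaces $C(K)$ (Theorem~\ref{theo:Pol}). Section~\ref{section:Q} lists some problems that remain open.

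\section{Preliminaries}\label{section:prelim}

Banach spaces are real and non-zero, and compact spaces are Hausdorff. Subsets of dual spaces carry the weak$^*$ topology. We write $\mathcal L(X,Z)$, $\mathcal K(X,Z)$ and $\mathcal S(X,Z)$ for the spaces of all operators, of compact operators and of operators with separable range. The space of Radon probabilities on~$K$ is denoted by~$P(K)$. A measure $\nu$ has \emph{countable type} if $L_1(\nu)$ is separable.

\subsection{Tensor products}
See~\cite{Rya}. The dual of $X\pten Y$ consists of the bounded bilinear forms $S$ on $X\times Y$. Such a form defines operators $S_X:X\to Y^*$ and $S_Y:Y\to X^*$. The dual ball of $X\iten Y$ consists of the forms
\begin{equation}\label{eqn:integral}
 S(x,y)=\int x^*(x)\,y^*(y)\,d\lambda(x^*,y^*),\qquad \lambda\in P(B_{X^*}\times B_{Y^*}).
\end{equation}
For $X=C(K)$ one may replace $B_{X^*}$ by~$K$. In both duals, the topology of a bounded set is that of pointwise convergence on $X\times Y$.

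\subsection{Tightness and property (C)}
A set is \emph{$\omega$-closed} if it contains the closure of each of its countable subsets. A space is \emph{countably tight} if its $\omega$-closed subsets are closed. A sequence $(x_\alpha)_{\alpha<\omega_1}$ is \emph{free} if $\{x_\alpha:\alpha\le\beta\}$ and $\{x_\alpha:\alpha>\beta\}$ have disjoint closures for every~$\beta$. A Banach space has \emph{property~(C)} if every family of closed convex sets with the countable intersection property has non-empty intersection. We use the following facts, often without mention.
\begin{enumerate}
\item[(T1)] Continuous maps between compact spaces send $\omega$-closed sets to $\omega$-closed sets.
\item[(T2)] A compact space is countably tight if and only if it has no free sequence. This class of compact spaces is stable under continuous images and countable products (see~\cite{Juh}).
\item[(T3)] $X$ has property~(C) if and only if all $\omega$-closed convex subsets of $B_{X^*}$ are closed (\cite{Pol80} and \cite[Lemma~3.3]{AMRR}). This property of compact convex sets is stable under countable products \cite[Lemma~3.5]{AMRR} and, by~(T1), under continuous affine images.
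\item[(T4)] If $A\sub X^*$ is bounded and $\omega$-closed and $0\in\overline A$, then for each separable $E\sub X$ some element of $A$ vanishes on~$E$. This follows from~(T1), applied to the restriction map.
\end{enumerate}
Property~(C) passes to subspaces, and from $X$ to $Z$ if some operator $X\to Z$ has dense range. It fails for $\ell_1(\omega_1)$ and for the space $C_0(\omega_1)$ of continuous functions on $\omega_1$ with bounded support. By~(T2), $B_{C(K)^*}$ is countably tight if and only if $P(K)$ is.

\subsection{WLD spaces}
See \cite{HMVZ} and \cite[Section~2]{AMRR}. A space $X$ is WLD if and only if there is a linearly dense family in~$B_X$ on which every functional has countable support. In that case $B_{X^*}$ is countably tight, all subspaces of $X$ are WLD, and each separable subspace lies in the range of a norm one projection with separable range. Moreover, $B_{X^*}$ is then in~MS if and only if it has property~(M), i.e., all its Radon measures have separable support.

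\subsection{Set theory}
We refer to~\cite{Jec} for $\diamondsuit$, Martin's axiom MA$(\omega_1)$ and the stronger proper forcing axiom PFA, which is consistent relative to a supercompact cardinal. The principle~$\clubsuit$ follows from~$\diamondsuit$. It provides, for each limit ordinal $\delta<\omega_1$, a sequence $\alpha^\delta_0<\alpha^\delta_1<\cdots$ converging to~$\delta$, such that every uncountable subset of $\omega_1$ contains one of these sequences.

\section{Copies of $\ell_1(\omega_1)$ and injective tensor products}\label{section:l1}

The following theorem strengthens \cite[Theorem~4.2]{PS} and \cite[Corollary~7.7]{AMRR}.

\begin{theo}\label{theo:l1}
If neither $B_{X^*}$ nor $B_{Y^*}$ is in~MS, then $X\iten Y$ contains an isomorphic copy of $\ell_1(\omega_1)$. In particular, it fails property~(C).
\end{theo}

As in~\cite{PS}, the idea is to couple two measures in many ways. We do so by convolution on the group $G=\{-1,1\}^{\omega_1}$, and finish with a special case of Hagler's argument for dyadic spaces~\cite{Hag}. Let $r_\alpha$ be the coordinate functions of~$G$ and write $\widehat f(\alpha)=\int fr_\alpha$, with respect to Haar measure.

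\begin{lem}\label{lem:walsh}
If $B_{X^*}$ is not in~MS, then there are an operator $U:X\to L_\infty(G)$ with $\|U\|\le1$ and vectors $x_\alpha\in B_X$ such that $\widehat{Ux_\alpha}(\alpha)\ne0$ for all $\alpha<\omega_1$.
\end{lem}
\begin{proof}
Let $\mu\in P(B_{X^*})$ have uncountable type. The natural image of $X$ in $L_2(\mu)$ is not separable. Otherwise all elements of~$X$, and hence all continuous functions by the Stone--Weierstrass theorem, would be measurable for one countably generated $\sigma$-algebra modulo null sets.

By Maharam's theorem, we can restrict to one of countably many homogeneous parts and get $U_0:X\to L_\infty(\{-1,1\}^\kappa)$ with $\|U_0\|\le1$ whose range is non-separable in~$L_2$. So uncountably many Walsh functions $w_F$ are not orthogonal to this range. Among the corresponding finite sets $F\sub\kappa$ choose a $\Delta$-system $(R\cup F_\alpha)_{\alpha<\omega_1}$, with the $F_\alpha$ non-empty and disjoint from each other and from~$R$. The functions $w_{F_\alpha}$ are independent symmetric signs, so we may identify them with the~$r_\alpha$. Let $Ux$ be the conditional expectation of $w_RU_0x$ given these signs. Then $\widehat{Ux}(\alpha)=\int w_{R\cup F_\alpha}U_0x$, which is non-zero for some $x\in B_X$.
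\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:l1}]
Take $U,x_\alpha$ for $X$ and $V,y_\alpha$ for $Y$ from Lemma~\ref{lem:walsh}. Define a linear map $T:X\otimes Y\to C(G)$ by $T(x\otimes y)=Ux*Vy$. Let $u=\sum_{i\le n}a_i\otimes b_i$. For almost every~$s\in G$ there is $x^*\in B_{X^*}$ with $Ua_i(s)=x^*(a_i)$ for all~$i$, as one sees by testing rational combinations of the~$a_i$. The same holds for~$V$. Therefore
\[
 |Tu(t)|\le\int\Big|\sum_i Ua_i(s)\,Vb_i(st)\Big|\,ds\le\|u\|_{X\iten Y}\qquad(t\in G).
\]
The functions $f_\alpha=T(x_\alpha\otimes y_\alpha)$ satisfy $\widehat{f_\alpha}(\alpha)\neq0$. Fix $\epsilon>0$ such that $|\widehat{f_\alpha}(\alpha)|\ge3\epsilon$ for uncountably many~$\alpha$. Choose $g_\alpha$ depending on a finite set of coordinates $s_\alpha\ni\alpha$ with $\|f_\alpha-g_\alpha\|_\infty\le\epsilon$. The $\Delta$-system lemma gives an uncountable set $I$ of such indices with $\alpha\notin s_\beta$ for distinct $\alpha,\beta\in I$.

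For finite $J\sub I$, the conditional expectation of $\sum_{\alpha\in J}c_\alpha g_\alpha$ given $(r_\alpha)_{\alpha\in J}$ is a constant plus $\sum_{\alpha\in J}c_\alpha\widehat{g_\alpha}(\alpha)r_\alpha$. Its supremum norm is at least $2\epsilon\sum|c_\alpha|$. Hence
\[
 \epsilon\sum|c_\alpha|\le\Big\|\sum c_\alpha f_\alpha\Big\|_\infty\le\Big\|\sum c_\alpha x_\alpha\otimes y_\alpha\Big\|_{X\iten Y}\le\sum|c_\alpha|.\qedhere
\]
\end{proof}

\section{WLD spaces and tensor products}\label{section:WLD}

Both parts of Theorem~\ref{theo:main} come from one criterion. Its necessity and its WLD case follow the ideas of \cite[Sections~3 and~4]{AMRR}.

\begin{pro}\label{pro:criterion}
Let $X$ be WLD, let $Z$ be $X\pten Y$ or $X\iten Y$, and let $\mathsf P$ be as in Theorem~\ref{theo:main}. Then $Z$ has $\mathsf P$ if and only if $Y$ has $\mathsf P$ and $S_X$ has separable range for all $S\in Z^*$.
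\end{pro}
\begin{proof}
Let $(x_i)_{i\in I}\sub B_X$ witness that $X$ is WLD, and put $\supp S=\{i:S_X(x_i)\neq0\}$. If this set is countable, then $S_X$ has separable range. Conversely, if the range is separable, then a countable set $D\sub Y$ separates its points. In that case $\supp S=\bigcup_{y\in D}\{i:S(x_i,y)\ne0\}$ is countable.

Suppose that $Z$ has $\mathsf P$. Then so does its subspace~$Y$. The forms in $B_{Z^*}$ with countable support make up a convex $\omega$-closed set, which is closed by~(T3). This set contains $S(Q\,\cdot,\cdot)$ whenever $S\in B_{Z^*}$ and $Q$ is a norm one projection on $X$ with separable range. So it is dense, and equals~$B_{Z^*}$.

For the converse, assume that all supports are countable. If $(y_j)$ witnesses that $Y$ is WLD, then $(x_i\otimes y_j)$ does the same for~$Z$. Suppose next that $Y$ has property~(C). Let $A\sub B_{Z^*}$ be convex and $\omega$-closed, and let $S\in\overline A$. For countable $J\sub I$, the image of $A$ under
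\[
 S'\mapsto(S'_X(x_i))_{i\in J}\in(B_{Y^*})^J
\]
is closed by (T1) and~(T3). Thus some $S'\in A$ satisfies $\supp(S'-S)\cap J=\emptyset$. Recursively we obtain $S_n\in A$ such that the countable sets $\supp(S_n-S)$ are pairwise disjoint. Then $S_n\to S$, so $S\in A$. For countable tightness, omit convexity and use (T2) instead of~(T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Part~(i) is Proposition~\ref{pro:criterion}. In part~(ii), necessity follows from Theorem~\ref{theo:l1}. For sufficiency, let $S$ be as in~\eqref{eqn:integral}. Then $S_X=V^*U$, where $U:X\to L_2(\lambda)$ and $V:Y\to L_2(\lambda)$ are the natural operators. One marginal of $\lambda$ has countable type, so $U$ or $V$ has separable range. In the second case $V^*$ has separable range too, since it factors through the orthogonal projection onto~$\overline{V(Y)}$. Now Proposition~\ref{pro:criterion} applies.
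\end{proof}

\begin{cor}
$X\iten Y$ is WLD if and only if $X$ and $Y$ are WLD and $B_{X^*}$ or $B_{Y^*}$ has property~(M).
\end{cor}

For spaces of continuous functions no WLD assumption is needed.

\begin{pro}\label{pro:CKY}
If $K$ is in~MS and both $X=C(K)$ and $Y$ have property~(C), then so does $X\iten Y$.
\end{pro}
\begin{proof}
Let $Q$ be the set of pairs $(\nu,S)\in P(K)\times B_{(X\iten Y)^*}$ such that $\|S_X(f)\|\le\int|f|\,d\nu$ for all $f\in X$. It is compact and convex, and it projects onto $B_{(X\iten Y)^*}$ by~\eqref{eqn:integral}. Let $A\sub Q$ be convex and $\omega$-closed, and let $(\nu,S)\in\overline A$. Take $f_n\in B_X$ spanning a dense subspace of $L_1(\nu)$. The image of $A$ under $(\nu',S')\mapsto(\nu',(S'_X(f_n))_n)$ is closed in $P(K)\times(B_{Y^*})^\N$. So there is $(\nu,S')\in A$ with $S'_X(f_n)=S_X(f_n)$ for all~$n$. Both operators are continuous for the norm of $L_1(\nu)$, whence $S'=S$. Thus $A$ is closed, and (T3) applies.
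\end{proof}

Since $K$ embeds in $B_{C(K)^*}$, Theorem~\ref{theo:l1} and Proposition~\ref{pro:CKY} give:

\begin{cor}\label{cor:CK}
$C(K\times L)$ has property~(C) if and only if $C(K)$ and $C(L)$ have it and $K$ or $L$ is in~MS.
\end{cor}

\section{Compact operators and projective tensor products}\label{section:pten}

We first prove a positive result in ZFC.

\begin{theo}\label{theo:compact}
If $B_{X^*}$ is countably tight, $Y$ has property~(C) and $\mathcal L(X,Y^*)=\mathcal K(X,Y^*)$, then $X\pten Y$ has property~(C).
\end{theo}
\begin{proof}
After translating and scaling, it suffices to show that $0\in A$ whenever $A\sub B_{(X\pten Y)^*}$ is convex and $\omega$-closed and $0\in\overline A$. As in Proposition~\ref{pro:criterion}, for each separable subspace $E\sub X$ there is $S^E\in A$ vanishing on $E\times Y$.

Fix $\epsilon>0$. By Schauder's theorem, the subset $S^E_Y(B_Y)$ of $B_{X^*}\cap E^\perp$ contains a finite $\epsilon$-net in norm. List it as $t_E\in(B_{X^*})^{n(E)}$. Countably many separable subspaces lie in a single one, so for some $n$ the family $\{E:n(E)=n\}$ is cofinal under inclusion. Then $0$ is in the closure of $\{t_E:n(E)=n\}$. By~(T2), it is in the closure of $\{t_E:E\in\mathcal E_\epsilon\}$ for some countable subfamily~$\mathcal E_\epsilon$. Thus for each finite $F\sub B_X$ there is $E\in\mathcal E_\epsilon$ with $|S^E|\le2\epsilon$ on $F\times B_Y$. It follows that $0$ is in the closure of the countable set $\{S^E:E\in\bigcup_k\mathcal E_{1/k}\}\sub A$.
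\end{proof}

For squares, countable tightness is also necessary.

\begin{pro}\label{pro:square}
If $X\pten X$ or $X\iten X$ has property~(C), then $B_{X^*}$ is countably tight.
\end{pro}
\begin{proof}
In either case $X\iten X$ has property~(C). Let $A\sub X^*$ be bounded with $0\in\overline A$. Then $0$ is in the closure of $\{x^*\otimes x^*:x^*\in A\}$. By~(T3), it is in the closed convex hull of $\{x^*\otimes x^*:x^*\in A_0\}$ for some countable $A_0\sub A$. Evaluation at $\sum_{i\le n}x_i\otimes x_i$ gives $\inf_{x^*\in A_0}\sum_{i\le n}x^*(x_i)^2=0$ for all $x_1,\dots,x_n\in X$. So $0\in\overline{A_0}$.
\end{proof}

Our two counterexamples are spaces of sections of Hilbert bundles over~$\omega_1$. Let $H_\alpha$ ($\alpha<\omega_1$) be separable Hilbert spaces, and let $\mathcal G$ be a set of bounded elements of $\prod_\alpha H_\alpha$ such that:
\begin{enumerate}
\item[(a)] $\langle x(\cdot),y(\cdot)\rangle\in C_0(\omega_1)$ for all $x,y\in\mathcal G$;
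\item[(b)] for each $\gamma<\omega_1$, the set $\chi_{[0,\gamma]}\mathcal G$ is countable and contained in~$\mathcal G$;
\item[(c)] for each $\alpha$, the set $\{x(\alpha):x\in\mathcal G\}$ spans a dense subspace of~$H_\alpha$.
\end{enumerate}
Let $X(\mathcal G)$ be the closed linear span of $\mathcal G$ in the supremum norm. Condition~(a) extends to it, and it is the union of the separable subspaces $X_\gamma=\chi_{[0,\gamma]}X(\mathcal G)$.

\begin{lem}\label{lem:bundle}
For $X=X(\mathcal G)$ we have $X^*=(\bigoplus_\alpha H_\alpha)_{\ell_1}$ and $\mathcal L(X,X^*)=\mathcal S(X,X^*)$. If every $H_\alpha$ is $\R$, then $\mathcal L(X,X^*)=\mathcal K(X,X^*)$.
\end{lem}
\begin{proof}
An element $v$ of the $\ell_1$-sum acts by $x\mapsto\sum_\alpha\langle v_\alpha,x(\alpha)\rangle$. This embedding is isometric. Indeed, for finitely supported~$v$, use (c) to almost norm each $v_\alpha$ by an element of~$X$. Cut these elements down to small disjoint clopen intervals, using (b) and the continuity of $\|x(\cdot)\|$, and add them.

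To see that the embedding is onto, put $x(\omega_1)=0$ and consider the compact space
\[
 L=\{(\alpha,\phi)\in[0,\omega_1]\times B_{X^*}:|\phi(x)|\le\|x(\alpha)\|\text{ for all }x\in X\}.
\]
The space $X$ embeds isometrically in $C(L)$, so each functional is given by a Radon measure on~$L$. As $[0,\omega_1]$ is scattered, this measure lives on countably many fibers. Its part on the fiber over $\alpha$ acts as a vector of $H_\alpha$ whose norm is at most the variation of that part.

Each $X_\gamma$ thus has separable dual, so $X$ does not contain~$\ell_1$. By Rosenthal's theorem and the Schur property, every operator $X\to\ell_1(\omega_1)$ is compact. This proves the last assertion. If $T:X\to X^*$ had non-separable range, then uncountably many of its coordinates would be non-zero. For suitable unit vectors $u_\alpha\in H_\alpha$, the operator $x\mapsto(\langle u_\alpha,(Tx)_\alpha\rangle)_\alpha$ into $\ell_1(\omega_1)$ would have non-separable range, a contradiction.
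\end{proof}

\begin{theo}\label{theo:tree}
There is a Banach space $X$ with countably tight dual ball such that $\mathcal L(X,X^*)=\mathcal S(X,X^*)$ and $X\pten X$ fails property~(C).
\end{theo}
\begin{proof}
Let $T\sub\omega^{<\omega_1}$ be an Aronszajn tree closed under restrictions, with levels~$T_\alpha$, and let $H_\alpha=\ell_2(T_\alpha)$. For $t\in T_\beta$ put $x_t(\alpha)=e_{t|\alpha}$ if $\alpha\le\beta$, and $x_t(\alpha)=0$ otherwise. Then $\langle x_s(\cdot),x_t(\cdot)\rangle=\chi_{[0,\beta]}$, where $\beta$ is the length of the longest common initial part of $s$ and~$t$. So $\mathcal G=\{x_t:t\in T\}$ satisfies (a)--(c). Let $X=X(\mathcal G)$. The operator $X\pten X\to C_0(\omega_1)$ given by $x\otimes y\mapsto\langle x(\cdot),y(\cdot)\rangle$ has dense range. Hence $X\pten X$ fails property~(C).

Let $A\sub X^*$ be bounded and $\omega$-closed with $0\in\overline A$, and let $\epsilon>0$. By~(T4), choose $\phi_\gamma\in A$ vanishing on~$X_\gamma$. By Lemma~\ref{lem:bundle}, $\phi_\gamma$ is within $\epsilon$ of the span of $\{e_s:s\in F_\gamma\}$ for a non-empty finite set $F_\gamma$ of nodes above level~$\gamma$. Uncountably many $F_\gamma$ are pairwise disjoint. Every uncountable disjoint family of finite subsets of~$T$ has two members such that no node of one is comparable with a node of the other \cite[Lemma~16.18]{Jec}. The Dushnik--Miller relation $\omega_1\to(\omega_1,\omega)^2$ now gives infinitely many $F_{\gamma_n}$ any two of which are related in this way.

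For $t\in T$, at most one $F_{\gamma_n}$ contains a restriction of~$t$. So a cluster point $\psi_\epsilon\in A$ of $(\phi_{\gamma_n})$ satisfies $|\psi_\epsilon(x_t)|\le\epsilon$ for all~$t$. Then $\psi_{1/k}\to0$, and $0\in A$.
\end{proof}

The next space consists of the odd functions on a twisted double cover of~$\omega_1$. Such covers are familiar from the study of perfect preimages of~$\omega_1$; see~\cite{Fre88}.

\begin{theo}[$\clubsuit$]\label{theo:club}
There is a Banach space $X$ with property~(C) such that $\mathcal L(X,X^*)=\mathcal K(X,X^*)$ and $B_{X^*}$ is in~MS but is not countably tight. Neither $X\pten X$ nor $X\iten X$ has property~(C).
\end{theo}
\begin{proof}
We define $x_\beta:\omega_1\to\R$ with $|x_\beta|=\chi_{[0,\beta]}$ and $x_\beta(\beta)=1$. Let $x_0=\chi_{\{0\}}$ and $x_{\beta+1}=x_\beta+\chi_{\{\beta+1\}}$. For a limit ordinal $\delta$ with $\clubsuit$-sequence $(\alpha_n)$, let
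\[
 x_\delta=(-1)^nx_{\alpha_n}\quad\text{on }(\alpha_{n-1},\alpha_n],
\]
where the first interval is $[0,\alpha_0]$. By induction, all products $x_\beta x_\gamma$ are continuous. There are only countably many continuous $\pm1$-valued functions on~$[0,\gamma]$. Hence $\mathcal G=\{\chi_{[0,\gamma]}x_\beta:\beta,\gamma<\omega_1\}$ satisfies (a)--(c) with $H_\alpha=\R$.

Let $X=X(\mathcal G)$, so that $X^*=\ell_1(\omega_1)$, with the evaluations $e_\alpha$ as unit vectors. For $x\in X$ the product $xx_\delta$ is continuous, and $x_\delta(\alpha^\delta_n)=(-1)^n$. Therefore
\begin{equation}\label{eqn:alternate}
 (-1)^ne_{\alpha^\delta_n}\to e_\delta.
\end{equation}

Let $A\sub X^*$ be bounded, convex and $\omega$-closed with $0\in\overline A$. By~(T4), choose $\phi_\gamma\in A$ supported in $(\gamma,\omega_1)$. There are uncountably many limit ordinals $\delta$ such that $\phi_\gamma$ is supported below $\delta$ for all $\gamma<\delta$. For such $\delta$ and $\gamma_n\uparrow\delta$, a cluster point of $(\phi_{\gamma_n})$ vanishes on $\chi_{(\delta,\omega_1)}X$ and on every $X_\gamma$ with $\gamma<\delta$. So $A$ contains a multiple $c_\delta e_\delta$.

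Replacing $A$ by $-A$ if necessary, we have $c_\delta\ge0$ on an uncountable set. This set contains some sequence $(\alpha^\beta_n)_n$. Apply~\eqref{eqn:alternate} to its even and odd terms. We find that $A$ contains $ce_\beta$ and $-c'e_\beta$ for some $c,c'\ge0$. By convexity, $0\in A$. Thus $X$ has property~(C).

The functions $x_\beta$ show that $(e_\alpha)$ is a free sequence, so Proposition~\ref{pro:square} applies to both squares. Every operator $X\to X^*$ is compact by Lemma~\ref{lem:bundle}. Finally, a dual ball outside~MS yields an operator $X\to X^*$ with non-separable range \cite[Theorem~7.5]{AMRR}, so $B_{X^*}$ is in~MS.
\end{proof}

\section{The proper forcing axiom and injective tensor products}\label{section:PFA}

We use two known results. Under MA$(\omega_1)$, a compact space outside~MS maps continuously onto $[0,1]^{\omega_1}$ \cite{Fre97}, so countably tight compact spaces are in~MS. Under PFA, every Banach space with property~(C) has a countably tight dual ball~\cite{MP}.

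\begin{theo}[PFA]\label{theo:PFA}
If a compact space $K$ is countably tight, then so is $P(K)$.
\end{theo}

This implication is stated in passing in the introduction of~\cite{KS}, under MA$+\neg$CH, as a consequence of \cite{Fre97} and \cite[Theorem~3.2]{FPR}. However, the latter theorem assumes that $C(K)$ has property~(C) (see \cite[Section~5.2]{PS}), which is the point at issue. We know of no earlier proof.

\begin{cor}[PFA]\label{cor:PFA}
If $X$ and $Y$ have property~(C), then so does $X\iten Y$.
\end{cor}
\begin{proof}
The space $K=B_{X^*}\times B_{Y^*}$ is countably tight, and $X\iten Y$ embeds in~$C(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:limits}]
Theorem~\ref{theo:tree} refutes~(A), and Theorem~\ref{theo:club} refutes (B) and (D) under~$\clubsuit$. Under PFA both dual balls are countably tight and in~MS. So (B) follows from Theorem~\ref{theo:compact}, and (D) from Corollary~\ref{cor:PFA}.
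\end{proof}

To prove Theorem~\ref{theo:PFA}, we assume that $K$ is countably tight and $P(K)$ is not, and we force a free sequence in~$K$. Maximal filters are used as in Balogh's solution of the Moore--Mr\'owka problem~\cite{Bal}, and models serve as side conditions as in Todorcevic's method~\cite{Tod89}. The additional ingredient is a measure algebra of sets which vary continuously with the measure.

Two disjoint compact subsets of $P(K)$ are distinguished by finitely many elements of~$C(K)$. So a free sequence in $P(K)$ remains free over some continuous image of $K$ of weight at most~$\omega_1$. We may therefore assume that $K$ has weight at most~$\omega_1$.

\begin{lem}\label{lem:metrizable}
For each $\nu\in P(K)$ there is a continuous map $\pi$ from $K$ to a compact metric space which is injective on a $\sigma$-compact set of full measure. Consequently, there is a countable family $\mathcal C(\nu)$ of closed sets such that every open set is, up to a $\nu$-null set, a union of members of $\mathcal C(\nu)$ contained in it.
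\end{lem}
\begin{proof}
Since $\nu$ has countable type, the open sets of measure less than $\epsilon$ form a ccc poset under reverse inclusion. By MA$(\omega_1)$, a union of $\omega_1$ null sets is therefore null. Let $\pi$ be given by a sequence of continuous functions that is dense in $L_1(\nu)$. Every $f\in C(K)$ agrees almost everywhere with a function of~$\pi$. Applying this to $\omega_1$ functions that separate points, we see that $\pi$ is injective off a null set. Now use regularity. Compact sets on which $\pi$ is injective are metrizable, which gives $\mathcal C(\nu)$.
\end{proof}

\subsection{A measure algebra of sections}
Fix an $\omega$-closed set $A\sub P(K)$ and $\mu\in\overline A\setminus A$. Let $\U$ be a maximal family of $\omega$-closed subsets of $P(K)$ with the finite intersection property which contains $A$ and all closed neighborhoods of~$\mu$. ``For almost all~$\nu$'' will mean ``for all $\nu$ in some member of~$\U$''.

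A decreasing sequence of non-empty $\omega$-closed sets has non-empty intersection. Hence $\U$ is closed under countable intersections, and it contains every $\omega$-closed set that meets all its members. Testing rational levels, we obtain:
\begin{enumerate}
\item[($*$)] A bounded real function on a member of~$\U$ whose sublevel sets (or superlevel sets) are $\omega$-closed is constant for almost all~$\nu$.
\end{enumerate}

Call a map on an $\omega$-closed set \emph{$\omega$-continuous} if it is continuous on the closure of every countable subset. For maps into a compact space, this means that the graph is $\omega$-closed. A \emph{section} is a uniformly bounded family $h=(h_\nu)_{\nu\in U}$, with $U\in\U$ and $h_\nu\in L_\infty(\nu)$, such that $\nu\mapsto h_\nu\nu$ is $\omega$-continuous. We identify sections that agree for almost all~$\nu$. Let $\tau(h)$ be the value of $\int h_\nu\,d\nu$ for almost all~$\nu$.

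Since $\int h_\nu^2\,d\nu=\sup_{f\in C(K)}\int(2fh_\nu-f^2)\,d\nu$, this quantity is almost constant by~($*$). For each section we fix a representative for which it is constant. Expanding the square shows that
\begin{equation}\label{eqn:strong}
 \nu\mapsto\|h_\nu-f\|_{L_2(\nu)}\ \text{ is $\omega$-continuous for every }f\in C(K).
\end{equation}
So on each separable compact subset of its domain, $h$ is locally uniformly approximable in $L_2(\nu)$ by continuous functions. Conversely, a uniformly bounded family that admits such approximations in $L_1(\nu)$ is a section. It follows that sections are stable under sums, products and lattice operations.

For closed $F\sub K$, the constant family $\chi_F$ is a section. Indeed, $\nu(F)$ is almost constant by~($*$), and then $\int(f-\chi_F)\,d\nu$ is continuous on a member of $\U$ for every continuous $f\ge\chi_F$. Also, an order bounded sequence of sections that is Cauchy for the norm $\tau(|\cdot|)$ converges in $L_1(\nu)$, uniformly on a member of~$\U$. Its limit is a section. By Kakutani's representation theorem, the sections thus form the space $L_\infty(\B)$ of a probability algebra $(\B,\tau)$. We identify $\B$ with the set of $\{0,1\}$-valued sections, so that meets are products.

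\begin{lem}\label{lem:escape}
There are a closed set $Q\sub K$ and a non-zero $e\in\B$ such that $e\chi_Q=0$ and $e\chi_F=0$ for every closed set $F$ disjoint from~$Q$.
\end{lem}
\begin{proof}
We have $\tau(f)=\int f\,d\mu$ for $f\in C(K)$, so $\tau(\chi_F)\le\mu(F)$ for closed~$F$. By Lemma~\ref{lem:metrizable}, take $\pi$ and increasing compact sets $Q_n$ with $\mu(Q_n)\to1$ such that $\pi$ is injective on $\bigcup_nQ_n$. Almost every $\nu$ has the same image under $\pi$ as~$\mu$. If $\tau(\chi_{Q_n})=\mu(Q_n)$ for all~$n$, then almost every $\nu$ also lives on $\bigcup_nQ_n$, and so equals~$\mu$. This contradicts $\mu\notin A\in\U$.

Hence $\tau(\chi_Q)<\mu(Q)$ for some $Q=Q_n$. The supremum in $\B$ of the directed family of all $\chi_{Q\cup F}$, with $F$ closed and disjoint from~$Q$, has measure at most $\tau(\chi_Q)+\mu(K\setminus Q)<1$. Let $e$ be its complement.
\end{proof}

\begin{lem}\label{lem:selection}
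Let $R$ be an $\omega$-closed set of pairs $(\nu,\rho)$ of measures with $\nu\in P(K)$ and $0\le\rho\le\nu$, whose first projection belongs to~$\U$. Put $R_\nu=\{u\in L_2(\nu):(\nu,u\nu)\in R\}$. Then the elements $h_\nu$ of least norm in the closed convex hulls of the sets $R_\nu$ form a section.
\end{lem}
\begin{proof}
Each $R_\nu$ is weakly compact and metrizable, because $L_2(\nu)$ is separable and $R$ is $\omega$-closed. Suppose that $\nu_n\to\nu$ and $h_{\nu_n}\nu_n\to u\nu$ along an ultrafilter on~$\N$. Given $f\in C(K)$, choose $u_n\in R_{\nu_n}$ with $\int fu_n\,d\nu_n\ge\int fh_{\nu_n}\,d\nu_n$. In the limit we get $u'\in R_\nu$ with $\int fu'\,d\nu\ge\int fu\,d\nu$. By the Hahn--Banach theorem, $u$ is in the closed convex hull of~$R_\nu$. Hence
\[
 \|h_\nu\|_2\le\|u\|_2\le\lim\|h_{\nu_n}\|_2.
\]
By~($*$), $\|h_\nu\|_2$ is constant on a member of~$\U$. On that member, uniqueness of the element of least norm forces $u=h_\nu$.
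\end{proof}

\subsection{Elementary submodels}
Fix a large regular cardinal~$\kappa$. Let $\mathcal N$ be the set of countable $N\prec H(\kappa)$ that contain all the objects above, including the choices of representatives and of the families~$\mathcal C(\nu)$. For $N\in\mathcal N$ choose, by compactness,
\[
 \mu_N\in\bigcap_{U\in\U\cap N}\overline{U\cap N}\sub\bigcap(\U\cap N).
\]
Let $\B_N$ be the complete subalgebra generated by $\B\cap N$. The evaluation $h\mapsto h_{\mu_N}$ on the sections in~$N$ preserves sums, products, order and integrals. So it extends to an integral preserving homomorphism $J_N:L_\infty(\B_N)\to L_\infty(\mu_N)$. Let $E_N:L_\infty(\mu_N)\to L_\infty(\B_N)$ be the corresponding conditional expectation:
\[
 \tau(g\,E_Nv)=\int J_N(g)\,v\,d\mu_N\qquad(g\in L_\infty(\B_N)).
\]
For a Borel set $C\sub K$, let $[N,C]\in\B_N$ be the event $\{E_N\chi_C>0\}$. This operation preserves countable unions and ignores $\mu_N$-null sets.

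Fix a much larger regular cardinal~$\theta$. Let $\mathcal M$ be the set of countable $M\prec H(\theta)$ that contain everything defined so far. For $M\in\mathcal M$ we have $\overline M:=M\cap H(\kappa)\in\mathcal N$, and we write $\mu_M$, $E_M$, $[M,C]$, etc.\ for the objects attached to~$\overline M$.

A \emph{pair} is a couple $(N,F)$ with $N\in\mathcal N$ and $F\sub K$ closed. A map $\Phi$ from pairs to~$\B$ is \emph{admissible} if $\Phi(N,F)\le[N,F]$ for all pairs. In that case we put
\[
 \partial\Phi=\bigwedge_{a\in H(\kappa)}\ \bigvee\{\Phi(N,F):a\in N\}.
\]
Note that if a sequence $(a_n)$ belongs to~$N$, then so do all its terms.

\begin{lem}\label{lem:key}
Let $M\in\mathcal M$ and let $\Phi\in M$ be admissible.
\begin{enumerate}
\item[(i)] $\Phi(\overline M,F)\le\partial\Phi$ for every closed $F\sub K$.
\item[(ii)] If $W\sub K$ is open and $0\ne c\le\partial\Phi\wedge[M,W]$, then there is a pair $(N,F)\in M$ such that $c\wedge\Phi(N,F)\wedge[N,F\cap W]\ne0$.
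\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $\B$ is ccc, the infimum defining $\partial\Phi$ is attained at some~$a$. By elementarity, we can take $a\in\overline M$.

(ii) \emph{Step 1.} Fix a non-zero $d\le\partial\Phi$. For pairs with $d\in N$ put
\[
 b_{N,F}=d\wedge\Phi(N,F),\qquad u_{N,F}=\chi_F\,J_N\big(\E(b_{N,F}\mid\B_N)\big).
\]
Then $0\le u_{N,F}\le J_N(d)$, and for $g\in L_\infty(\B_N)$ and $w\in C(K)$ we have
\begin{equation}\label{eqn:u}
 \int J_N(g)\,w\,u_{N,F}\,d\mu_N=\tau\big(g\,b_{N,F}\,E_N(w\chi_F)\big).
\end{equation}
By admissibility, $\int u_{N,F}\,d\mu_N>0$ whenever $b_{N,F}\ne0$. Such pairs exist with $N$ containing any prescribed sequence, because $d\le\partial\Phi$. So there is $\epsilon>0$ for which all the sets
\[
 \mathcal X(a)=\Big\{(N,F):a,d\in N,\ \int u_{N,F}\,d\mu_N\ge\epsilon\Big\}\qquad(a\in H(\kappa))
\]
are non-empty.

Let $R(a)$ be the union of the closures of all countable subsets of
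\[
 \{(\mu_N,u_{N,F}\mu_N):(N,F)\in\mathcal X(a)\}.
\]
Its first projection is $\omega$-closed. It meets each $U\in\U$, since we may require $U\in N$. So Lemma~\ref{lem:selection} gives a section $h^a$, with $0\le h^a\le d$ and $\tau(h^a)\ge\epsilon$. If $a$ is a sequence $(a_n)$, then $R(a)\sub R(a_n)$ for all~$n$. Hence $\|h^a\|_2$ attains its maximum at some~$a^*$. Put $h=h^{a^*}$. By uniqueness of elements of least norm, $h^{(a^*,a)}=h$ for every~$a$.

\emph{Step 2.} As $d$ varies, the events $\{h>0\}$ from Step~1 have supremum~$\partial\Phi$, and countably many of them suffice. So we can choose $d,\epsilon,a^*,h$ in $M$ with $ch\ne0$. Since $c\le[M,W]$, regularity gives $w\in C(K)$ with $0\le w\le\chi_W$ and
\[
 5\eta:=\tau(c\,h\,E_Mw)>0.
\]
Let $g=\E(c\mid\B_M)$, so that $\tau(g\,h\,E_Mw)=5\eta$. Choose a section $g'\in M$ and $f\in C(K)$ with
\[
 \tau(|g-g'|)<\eta,\qquad\|J_M(g')-f\|_{L_2(\mu_M)}<\eta.
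\]
Put $a=(a^*,g')$, and let $L$ be the closure of $\{(\mu_N,u_{N,F}\mu_N):(N,F)\in\mathcal X(a)\cap M\}$.

Take $U\in\U\cap M$ on which $h_\nu$ is the element of least norm of the closed convex hull of $R(a)_\nu$. Let $\nu\in U\cap M$. The separable set $R(a)_\nu$ has a dense subset contained in~$M$, and $R(a)\cap M\sub L$ by elementarity. Thus $(\nu,u\nu)\in L$ for all $u\in R(a)_\nu$. In particular, some $(\nu,\rho)\in L$ satisfies
\[
 \int fw\,d\rho\ge\int fwh_\nu\,d\nu.
\]
Since $\mu_M\in\overline{U\cap M}$, the same is true for $\nu=\mu_M$, by compactness of $L$ and $\omega$-continuity of~$h$. Using also \eqref{eqn:strong} for~$g'$, we find $(N,F)\in\mathcal X(a)\cap M$ such that
\[
 \int fwu_{N,F}\,d\mu_N>\int fwJ_M(h)\,d\mu_M-\eta,\qquad\|J_N(g')-f\|_{L_2(\mu_N)}<\eta.
\]
The function $v=b_{N,F}E_N(w\chi_F)$ is $\B_M$-measurable, and $0\le v\le1$. By~\eqref{eqn:u},
\begin{align*}
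 \tau(cv)=\tau(gv)&>\tau(g'v)-\eta>\int fwu_{N,F}\,d\mu_N-2\eta\\
 &>\int fwJ_M(h)\,d\mu_M-3\eta>\tau(g'hE_Mw)-4\eta>0.
\end{align*}
As $v$ is supported on $\Phi(N,F)\wedge[N,F\cap W]$, this proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:PFA}]
Let $Q$ and $e$ be as in Lemma~\ref{lem:escape}. A condition of the poset $\mathbb P$ consists of a non-zero $b\in\B$ with $b\le e$ and a finite sequence $(M_i,W_i)_{1\le i\le n}$ such that:
\begin{itemize}
\item $M_i\in\mathcal M$, and $W_i\sub K$ is open with $\overline{W_i}\cap Q=\emptyset$;
\item $(M_i,W_i)\in M_{i+1}$ for $i<n$;
\item $b\le[M_i,W_i\cap\dots\cap W_n]$ for all~$i$.
\end{itemize}
A stronger condition has a smaller $b$ and a larger set of terms $(M_i,W_i)$.

\emph{Step 1: if $p\in\mathbb P\cap M$ with $M\in\mathcal M$, then $p$ has an extension whose last model is~$M$.} The measure $J_M(b)\mu_M$ is non-zero and vanishes on~$Q$. So it charges some open set $W$ whose closure misses~$Q$, and we may take $W\supseteq W_n$ if $n\ge1$. Append $(M,W)$ and replace $b$ by $b\wedge[M,W]\neq0$.

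\emph{Step 2: $\mathbb P$ is proper.} Let $M^*$ be a countable elementary submodel of a large $H(\lambda)$ containing all our objects, and let $M=M^*\cap H(\theta)$. By Step~1, it suffices to show that every condition in which $M$ occurs is $M^*$-generic. Let $D\in M^*$ be dense and open, and let $r=(b,(M_i,W_i)_{i\le n})\in D$ with $M_k=M$. We need an element of $D\cap M^*$ compatible with~$r$.

After shrinking~$b$, we can find $F_i\in\mathcal C(\mu_{M_i})$ such that
\[
 F_i\sub W_i\cap\dots\cap W_n,\qquad b\le[M_i,F_i]\qquad(i\le n).
\]
Note that $F_i\in M_{i+1}$ for $i<n$. Let $t=(N_i,F_i')_{k\le i\le n}$ be a sequence of pairs, and put $F'_i=F_i$ for $i<k$. Say that $s=(b',(M'_i,W'_i)_{i\le n})\in D$ \emph{realizes} $t$ if:
\begin{itemize}
\item $(M'_i,W'_i)=(M_i,W_i)$ for $i<k$, and $\overline{M'_i}=N_i$ for $i\ge k$;
\item $F'_i\sub W'_i\cap\dots\cap W'_n$ and $b'\le[M'_i,F'_i]$ for all $i\le n$.
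\end{itemize}
Let $\Psi(t)$ be the supremum of the elements $b'$ of all conditions realizing~$t$. For shorter sequences $t$ define, by downward recursion,
\[
 \Phi_t(N,F)=\Psi(t^\frown(N,F)),\qquad\Psi(t)=\partial\Phi_t.
\]
By the same recursion, $\Psi(t)\le[N,F]$ for every term $(N,F)$ of~$t$, so each $\Phi_t$ is admissible. The map $\Psi$ is definable from parameters in~$M^*$ and lies in $H(\theta)$. Thus $\Psi\in M\sub M_j$ for $j\ge k$.

The condition $r$ realizes $(\overline{M_i},F_i)_{k\le i\le n}$. Applying Lemma~\ref{lem:key}(i) in $M_n,\dots,M_k$ successively, we obtain $b\le\Psi(\emptyset)$. Let $W=W_k\cap\dots\cap W_n$, so that $b\le[M,W]$. Now apply Lemma~\ref{lem:key}(ii) in $M$ a total of $n-k+1$ times. We obtain $t=(N_i,F'_i)_{k\le i\le n}\in M$ such that
\[
 c:=b\wedge\Psi(t)\wedge\bigwedge_{i=k}^n[N_i,F'_i\cap W]\ne0.
\]
The supremum $\Psi(t)$ is attained on a countable set of conditions. So some $s\in M^*$ realizes $t$ and has $b'\wedge c\ne0$.

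Consider $b'\wedge c$ together with the sequence of $s$ followed by $(M_i,W_i)_{k\le i\le n}$. For each model in this sequence, intersect its open set with all the later ones. The intersection contains $F_i$ for the model $M_i$, and it contains $F'_i\cap W$ for the model $M'_i$ with $i\ge k$. So this is a condition, and it extends both $r$ and~$s$.

\emph{Step 3.} By Step~1, for each $\gamma<\omega_1$ the conditions having a model that contains $\gamma$ are dense. PFA gives a filter meeting all these sets. Its terms form an $\in$-chain $(M_\xi,W_\xi)_{\xi<\omega_1}$. Put $\rho_\xi=J_{M_\xi}(e)\mu_{M_\xi}$. By the definition of~$\mathbb P$, every finite intersection of sets $W_\zeta$ with $\zeta\ge\xi$ has positive $\rho_\xi$-measure. Choose
\[
 x_\xi\in\supp\rho_\xi\cap\bigcap_{\zeta\ge\xi}\overline{W_\zeta}.
\]
For each $\zeta$ take an open set $O_\zeta\in M_{\zeta+1}$ that contains $\overline{W_\zeta}$ and whose closure misses~$Q$. By Lemma~\ref{lem:escape}, $\rho_\xi(O_\zeta)=0$ for $\xi>\zeta$. Hence $x_\xi\in\overline{W_\zeta}$ for $\xi\le\zeta$, while $x_\xi\notin O_\zeta$ for $\xi>\zeta$. So $(x_\xi)$ is a free sequence in~$K$, a contradiction.
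\end{proof}

\section{Property (C) and spaces of continuous functions}\label{section:Pol}

Theorem~\ref{theo:club} already solves Pol's problem for general Banach spaces. A counterexample of the form $C(K)$ is harder to find, since $K$ must lie outside~MS \cite[Theorem~3.2]{FPR}.

\begin{theo}[$\diamondsuit$]\label{theo:Pol}
There is a compact space $K\sub\{-1,1\}^{\omega_1}$ such that $C(K)$ has property~(C) and $P(K)$ is not countably tight.
\end{theo}

We use Todorcevic's construction schemes~\cite{Tod17}. A \emph{type} consists of integers $m_0=1$, $n_{k+1}\ge2$ and $0\le r_{k+1}<m_k$ such that
\[
 m_{k+1}=r_{k+1}+n_{k+1}(m_k-r_{k+1})
\]
and every non-negative integer occurs infinitely often among the~$r_k$. A \emph{scheme} of this type is a family $\F=\bigcup_k\F_k$ of finite subsets of~$\omega_1$ such that:
\begin{itemize}
\item every finite subset of $\omega_1$ lies in a member of~$\F$;
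\item the members of $\F_k$ have size $m_k$, and any two of them intersect in an initial segment of both;
\item each $F\in\F_{k+1}$ is a union of sets $F_i=R\cup I_i\in\F_k$ ($i<n_{k+1}$), where $|R|=r_{k+1}$ and $R<I_0<I_1<\cdots$.
\end{itemize}
If $E,F\in\F$ and $E\sub F$, then $E$ arises from $F$ by repeated decomposition. Indeed, a piece of $F$ of the same size as $E$ that contains $\max E$ must equal~$E$.

Under~$\diamondsuit$ there is a \emph{fully capturing} scheme of every type (see \cite[Chapter~5]{Cru} for a complete proof, and \cite[Definition~4.1]{KL}). Such a scheme has the following property. Let $(s_\xi)_{\xi<\omega_1}$ be a $\Delta$-system of finite sets with $\max s_\xi$ strictly increasing. Then for arbitrarily large $k$ there are $F\in\F_{k+1}$ and $\xi_0<\dots<\xi_{n_{k+1}-1}$ such that $s_{\xi_0}\sub F_0$ and the increasing bijection $F_0\to F_i$ maps $s_{\xi_0}$ onto~$s_{\xi_i}$.

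The finite pieces of $K$ will be ranges of the following objects.

\begin{defi}
A \emph{source} of size $m$ consists of independent random variables $Z_0,\dots,Z_{m-1}$, each uniform on a finite set, and of $\pm1$-valued functions $f_\beta=f_\beta(Z_0,\dots,Z_\beta)$ for $\beta<m$. Its \emph{range} is the set of values of $(f_\beta)_{\beta<m}$ in $\{-1,1\}^m$. It has \emph{error at most~$\eta$} if, for all $\gamma\le\beta<m$,
\[
 |\E f_\beta|\le\eta\quad\text{and}\quad|\E(f_\beta\mid Z_\gamma,\dots,Z_{m-1})|\ge1-\eta\ \text{ everywhere}.
\]
\end{defi}

The next lemma makes a law of large numbers hold at every point, at a small cost in the error. Write the set $r+2n(m-r)$ as the union of consecutive intervals $R,I_0,\dots,I_{2n-1}$, with $|R|=r$ and $|I_i|=m-r$. For a vector $x$ indexed by this set, let $x^i\in\{-1,1\}^m$ be its restriction to $R\cup I_i$.

\begin{lem}\label{lem:source}
Consider a source of size $m$ with range $L$ and error at most~$\eta$, and let $0\le r<m$ and $\epsilon>0$. For some $n\ge1$ there is a source of size $r+2n(m-r)$ with error at most $\eta+\epsilon$ such that every $x$ in its range satisfies $x^i\in L$ for all~$i$, and
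\begin{equation}\label{eqn:LLN}
 \Big|\frac1n\sum_{i<n}g(x^i)-\frac1n\sum_{n\le i<2n}g(x^i)\Big|\le\epsilon\|g\|_\infty\qquad\text{for all }g:L\to\R.
\end{equation}
\end{lem}
\begin{proof}
Put $Z=(Z_0,\dots,Z_{r-1})$ and $Y=(Z_r,\dots,Z_{m-1})$, so that $Y$ is uniform on a finite set~$\Omega$. Fix integers $q\ge4/\epsilon$ and $p\ge8q/\epsilon$. Let $\ell$ be a large multiple of~$|\Omega|$, and let $n=pq^{2p}\ell$. Split $\{0,\dots,2n-1\}$ into $2p$ consecutive \emph{windows} of equal size. Split the $j$th window into \emph{cells} $(j,c)$ of size~$\ell$, indexed by $c\in\{1,\dots,q\}^{2p}$. Fix $y_i\in\Omega$ ($i<2n$) taking all values equally often on each cell.

Let $Y_i$ ($i<2n$) be copies of~$Y$, and let $U_j$ ($1\le j\le2p$) be uniform on $\{1,\dots,q\}$. Take all these variables and $Z$ independent. A window is \emph{bad} if, on one of its cells, the empirical distribution of the $Y_i$ is more than $\epsilon/4$ away from the uniform one in the $\ell_1$-norm. Choose $\ell$ so large that this has probability at most $1/(2pq)$. The cell $(j,c)$ is \emph{reset} if $U_{j'}=c_{j'}$ for some bad window $j'<j$. Put $\tilde Y_i=y_i$ if the cell of $i$ is reset, and $\tilde Y_i=Y_i$ otherwise.

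The variables of the new source are the components of $Z,Y_0,\dots,Y_{2n-1}$, in this order, with $U_j$ adjoined to the first variable of the $j$th window. Its functions are $f_\beta(Z)$ on~$R$, and $f_\beta(Z,\tilde Y_i)$ for $r\le\beta<m$ on~$I_i$. No function depends on later variables, and clearly $x^i\in L$.

In the $s$th bad window, the proportion of cells that are not reset is $(1-1/q)^{s-1}$. These numbers sum to at most~$q$. So in each half of $\{0,\dots,2n-1\}$, the cells that lie in a bad window and are not reset form a proportion at most~$q/p$. The empirical distribution of the $\tilde Y_i$ on each half is therefore always within $\epsilon/4+2q/p\le\epsilon/2$ of the uniform one. This gives~\eqref{eqn:LLN}.

It remains to bound the error. Nothing changes for the functions on~$R$. Let $f'=f_\beta(Z,\tilde Y_i)$, and let $A_i$ be the event that the cell of $i$ is reset. This event depends only on earlier windows and has probability at most~$1/q$. Hence $|\E f'-\E f_\beta|\le2/q$. Now condition on all variables from a position $\gamma$ onwards, where $\gamma$ is at most the position of~$f'$. There are three cases.
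\begin{itemize}
\item If $\gamma\in R$, then $\tilde Y_i$ is determined. We get a value of $\E(f_\beta\mid Z_\gamma,\dots,Z_{m-1})$.
\item If $\gamma\in I_i$, then $A_i$ is independent of the conditioning. We are within $2/q$ of a value of the corresponding conditional expectation of~$f_\beta$.
\item If $\gamma\in I_{i'}$ with $i'<i$, we get $(1-t)G(Y_i)+tG(y_i)$. Here $G=\E(f_\beta\mid Y)$ and $t$ is the conditional probability of~$A_i$. If a completely known window causes the reset, then $t=1$. Otherwise $t\le2/q$. Indeed, the completely unknown windows contribute at most~$1/q$. At most one window is partly known, and it contributes at most $1/q$ because its variable $U_j$ is unknown.
\end{itemize}
In each case the absolute value is at least $1-\eta-4/q\ge1-\eta-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Pol}]
Fix integers $0\le r_{k+1}\le k$ taking every value infinitely often. Start with the source of size~$1$ and error~$0$ given by one random sign. Apply Lemma~\ref{lem:source} repeatedly, with $r=r_{k+1}$ and $\epsilon_k=2^{-k-3}$, and put $n_{k+1}=2n$. We obtain a type, and sources of sizes $m_k$ with error at most $1/4$ and ranges~$L_k$. Let $\F$ be a fully capturing scheme of this type. Identifying each $F\in\F_k$ with $m_k$ in the increasing way, define
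\[
 K=\{x\in\{-1,1\}^{\omega_1}:x|F\in L_k\text{ for all }k\text{ and all }F\in\F_k\}.
\]
By Lemma~\ref{lem:source}, the requirement for $F$ implies those for all members of $\F$ contained in~$F$.

\emph{$P(K)$ is not countably tight.} Fix $\gamma<\omega_1$. For $F\in\F_k$, condition the $k$th source on arbitrary values of the variables indexed by $F\setminus\gamma$. This gives a probability on~$L_k$. Under it, the mean of $x_\beta$ has absolute value at most $1/4$ for $\beta\in F\cap\gamma$, and at least $3/4$ for $\beta\in F\setminus\gamma$. Extend these probabilities to $\{-1,1\}^{\omega_1}$ and take a cluster point along the directed set~$\F$. We get $\nu_\gamma\in P(K)$ with
\[
 \Big|\int x_\beta\,d\nu_\gamma\Big|\le\frac14\quad(\beta<\gamma),\qquad\Big|\int x_\beta\,d\nu_\gamma\Big|\ge\frac34\quad(\beta\ge\gamma).
\]
Thus $(\nu_\gamma)$ is a free sequence.

\emph{$C(K)$ has property~(C).} Otherwise there is a convex $\omega$-closed set $A\sub B_{C(K)^*}$ with $0\in\overline A\setminus A$. The closed convex hull of a countable subset of $A$ lies in $A$, and so misses~$0$. Using (T4) and the Hahn--Banach theorem, choose recursively $\phi_\xi\in A$ and $g_\xi\in C(K)$ for $\xi<\omega_1$ such that
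\[
 \phi_\xi(g_\zeta)=0\quad(\zeta<\xi),\qquad\phi_\xi(g_\zeta)\ge1\quad(\zeta\ge\xi).
\]
Take a rational-valued function $g'_\xi$ of finitely many coordinates $s_\xi\ni\xi$ with $\|g_\xi-g'_\xi\|\le1/4$. For $\xi_0<\dots<\xi_{2n-1}$, evaluation at $\phi_{\xi_n}$ gives
\begin{equation}\label{eqn:far}
 \Big\|\frac1n\sum_{i<n}g'_{\xi_i}-\frac1n\sum_{n\le i<2n}g'_{\xi_i}\Big\|\ge\frac12.
\end{equation}
Pass to an uncountable subfamily in which the $s_\xi$ form a $\Delta$-system of sets of equal size with increasing maxima. We may also assume that all $g'_\xi$ are given by one function $g'$ of the increasingly enumerated coordinates.

Capture this system by some $F\in\F_{k+1}$ with $\epsilon_k\|g'\|_\infty<1/2$. There is then a single $g:L_k\to\R$ with $\|g\|_\infty\le\|g'\|_\infty$ such that $g'_{\xi_i}(x)=g(x|F_i)$ for all $x\in K$ and $i<n_{k+1}$. Now \eqref{eqn:LLN} contradicts~\eqref{eqn:far}.
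\end{proof}

Together with \cite[Theorem~3.4]{FPR}, this shows that Pol's Question~A in~\cite{Pol82} is independent of ZFC.

\section{Questions}\label{section:Q}

The following points are not settled by our arguments.
\begin{enumerate}
\item[(a)] Can PFA be weakened to MA$(\omega_1)$ in Theorem~\ref{theo:PFA}?
\item[(b)] Does the conclusion of Theorem~\ref{theo:Pol} follow from the continuum hypothesis?
\item[(c)] Is there a workable criterion for property~(C) of $X\pten Y$ when neither factor is WLD? By Theorem~\ref{theo:tree}, separability of the ranges of operators is not enough.
\end{enumerate}

\end{document}
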